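\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[section]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}

\title{Exponential-Time Approximation of Bandwidth by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\bw}{\mathrm{bw}}
\floatname{algorithm}{Pseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Cygan, Kowalik, Pilipczuk and Wykurz proved that, for every positive integer $r$, {\sc Bandwidth} can be approximated within a factor of $4r-1$ in time\footnote{$O^*$ hides factors polynomial in the size of the input.} $O^*(2^{n/r})$ and polynomial space. We give a simpler algorithm and proof with the same bounds. Starting from the distances to a fixed vertex, the algorithm makes at most $n/r$ binary choices of whether to lower these values around some vertex, and then sorts. It does not need to know the optimal bandwidth, and it uses neither interval assignments nor scheduling.

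We also give a shorter analysis of the same authors' $(1+\ln r)$-approximate reduction for weighted {\sc Set Cover}.
\end{abstract}

\vspace{2mm}
\noindent
{\bf Classification: Approximation algorithms; moderately exponential time; graph layouts}

\section{Introduction}

\heading{Motivation}
Approximating {\sc Bandwidth} within any constant factor is NP-hard, even on caterpillars~\cite{dfu}. It is therefore natural to ask how much exponential time a given constant factor costs. Cygan, Kowalik, Pilipczuk and Wykurz~\cite{ckpw} found a trade-off: ratio $4r-1$ is attainable in time $O^*(2^{n/r})$. The main purpose of this paper is to give a simpler proof of their theorem.

\heading{Search Tree Techniques}
The algorithm of~\cite{ckpw} guesses the optimal bandwidth and the rough position of the root of a spanning tree. Going down the tree, it gives each vertex an interval of admissible positions. The intervals come in $r$ lengths: they grow at each level, and at every $r$-th level the algorithm branches on which half to keep. Edges outside the tree are ignored during this search. So each resulting assignment has to be clipped to $\{1,\ldots,n\}$, tightened along all edges, and passed to a single-machine scheduling algorithm, which tests feasibility and finds an ordering.

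We keep one idea from that proof: branch only at the vertices whose depth lies in the least populated class modulo $r$. The rest is replaced by a single integer-valued function $h$ on the vertices, which at all times changes by at most $1$ along \emph{every} edge. This invariant leaves nothing to repair or test at the end, and sorting by $h$ suffices. Moreover, sorting is unaffected by shifting and positive scaling. Hence the root position and the optimal bandwidth appear only in the analysis, and neither has to be guessed.

\heading{Reductions}
The other result highlighted in~\cite{ckpw} shrinks the universe of a {\sc Set Cover} instance by a factor of $r$ and adds about $\ln r$ to the approximation ratio. We reprove it as well. Here our contribution is smaller: the algorithm is essentially the original one, rearranged so that its analysis becomes one telescoping sum.

\heading{Related Work}
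The two results of~\cite{ckpw} were later published in~\cite{cp} and~\cite{ckw}. We know of no proof of the {\sc Bandwidth} trade-off other than the one outlined above. Enumerating rough positions along a spanning tree goes back to the exact algorithm of Feige and Kilian~\cite{feige-exp}. F\"urer, Gaspers and Kasiviswanathan~\cite{fgk} improved the case $r=1$ to a $2$-approximation in time $O(1.9797^n)$, by a considerably longer argument. For {\sc Set Cover}, Chlamt\'a\v{c}, Friggstad and Georgiou~\cite{cfg} gave a simple algorithm with a weaker trade-off than that of~\cite{ckpw}.

Our ingredients are classical. Ordering by distance from a root underlies the Cuthill--McKee heuristic~\cite{cm}, and sorting by a Lipschitz function is the last step of Feige's polynomial-time approximation~\cite{feige-approx}. Integer-valued Lipschitz functions occur in exact algorithms under the name of bucket functions~\cite{cp-dist}. Our update rule is an incremental form of McShane's extension formula~\cite{mcshane}. Describing a Lipschitz function by a bounded number of bits per point of a net is an idea of Kolmogorov and Tikhomirov~\cite{kt}. No result from any of these papers is assumed below.

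\heading{Organization of the Paper}
Section~\ref{sec:bandwidth} contains the complete proof for {\sc Bandwidth}. Section~\ref{sec:setcover}, which is independent of it, treats {\sc Set Cover}.

\section{Bandwidth}
\label{sec:bandwidth}

An \emph{ordering} of an $n$-vertex graph $G=(V,E)$ is a bijection $\pi:V\to\{1,\ldots,n\}$, and its \emph{bandwidth} is $\max_{uv\in E}|\pi(u)-\pi(v)|$. The task is to find an ordering attaining the minimum value $\bw(G)$. Components can be ordered separately and then concatenated, so we assume that $G$ is connected and $n\ge2$.

\subsection{Sorting by a Lipschitz Function}

Let $d$ denote distance in $G$, and fix any vertex $s_0$. Call $h:V\to\mathbb{R}$ \emph{Lipschitz} if $|h(u)-h(v)|\le d(u,v)$ for all $u,v$. Every function $v\mapsto a+d(s,v)$ is Lipschitz, and so is the pointwise minimum of two Lipschitz functions.

For the analysis only, fix an optimal ordering $\pi$, let $b=\bw(G)$, and put
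\[
x(v)=\frac{\pi(v)-\pi(s_0)}{b}.
\]
Then $x$ is Lipschitz, $x(s_0)=0$, and the values of $x$ at distinct vertices are at least $1/b$ apart. Any Lipschitz function close to $x$ yields a good ordering.

\begin{lemma}
\label{lem:sort}
Let $h$ be Lipschitz, with $0\le h(v)-x(v)<c$ for all $v\in V$. Sorting $V$ by $h$, with ties broken arbitrarily, gives an ordering of bandwidth less than $(c+1)b$.
\end{lemma}

\begin{proof}
Let $uv$ be an edge, with $v$ placed $\ell>0$ positions after $u$. Each of the $\ell+1$ vertices $w$ from $u$ to $v$ inclusive satisfies $h(u)\le h(w)\le h(v)\le h(u)+1$, and therefore
\[
h(u)-c<x(w)\le h(u)+1.
\]
These $\ell+1$ values of $x$ are at least $1/b$ apart, so $\ell/b<c+1$.
\end{proof}

\subsection{$(4r-1)$-approximation in $O^*(2^{n/r})$-time}

Split $V\setminus\{s_0\}$ into $r$ classes according to $d(s_0,v)\bmod r$. Let $s_1,\ldots,s_k$ be the vertices of a smallest class (possibly empty), listed by nondecreasing distance from $s_0$. Thus $k\le n/r$. Call $s_0,s_1,\ldots,s_k$ \emph{landmarks}.

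Along a shortest path to $s_0$, the distance to $s_0$ drops by one at each step. Starting from any vertex, we therefore meet a landmark within $r-1$ steps. Applying this also to the first vertex after $s_j$ on such a path, we get:
\begin{itemize}
\item[(A)] every vertex is within distance $r-1$ of a landmark;
\item[(B)] every $s_j$ with $j\ge1$ is within distance $r$ of some $s_i$ with $i<j$.
\end{itemize}

The algorithm is given in Pseudocode~\ref{alg:bw}. We refer to lines~\ref{ln:a} and~\ref{ln:min} as \emph{pulling} $s_j$. A pull lowers $h(s_j)$ by exactly $2r$, raises no value of $h$, and keeps $h$ Lipschitz.

\begin{algorithm}[ht]
\caption{\label{alg:bw}The $(4r-1)$-approximation algorithm for {\sc Bandwidth}.}
\begin{algorithmic}[1]
\ForAll{$J\subseteq\{1,\ldots,k\}$}
  \State $h(v)\gets d(s_0,v)$ for all $v\in V$
  \For{$j\in J$, in increasing order}
    \State $a\gets h(s_j)-2r$ \label{ln:a}
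    \State $h(v)\gets\min\{h(v),\,a+d(s_j,v)\}$ for all $v\in V$ \label{ln:min}
  \EndFor
  \State Sort $V$ by $h$, and keep this ordering if its bandwidth is the smallest so far.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:pull}
For some $J$, the final function $h$ satisfies $0\le h(v)-x(v)<4r-2$ for all $v\in V$.
\end{lemma}

\begin{proof}
Let $e=h-x$ be the current error. Since $h$ and $x$ are Lipschitz, at all times
\begin{equation}
\label{eq:err}
e(v)\le e(u)+2d(u,v)\qquad\text{for all }u,v\in V.
\end{equation}
Choose $J$ by going through $j=1,\ldots,k$ and pulling $s_j$ exactly when $e(s_j)\ge2r$.

The error is never negative. Initially $h(v)=d(s_0,v)\ge x(v)$. When $s_j$ is pulled we have $a\ge x(s_j)$, so $a+d(s_j,v)\ge x(s_j)+d(s_j,v)\ge x(v)$.

Next, $e(s_j)<2r$ from step $j$ onward. As $e$ never increases, it is enough to check this right after step $j$. For $j=0$ we have $e(s_0)=0$. For $j\ge1$, induction together with (B) and~\eqref{eq:err} gives $e(s_j)<2r+2r$ before step $j$. So either $e(s_j)<2r$ already, or the pull makes it so.

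At the end, (A) and~\eqref{eq:err} give $e(v)<2r+2(r-1)=4r-2$ for every $v$.
\end{proof}

By Lemmas~\ref{lem:sort} and~\ref{lem:pull}, one of the orderings examined has bandwidth less than $(4r-1)b$. There are $2^k\le2^{n/r}$ sets $J$. They are processed one at a time, each in polynomial time. This proves the theorem.

\begin{theorem}[Cygan, Kowalik, Pilipczuk and Wykurz~\cite{ckpw}]
For every integer $r\ge1$, {\sc Bandwidth} can be approximated within a factor of $4r-1$ in time $O^*(2^{n/r})$ and polynomial space.\qed
\end{theorem}

\heading{Remark}
The same proof works with $t\ge2$ choices per landmark. Put $q=2r/(t-1)$, and allow $s_j$ to be pulled by any of $0,q,\ldots,(t-1)q$. If earlier landmarks have error below $q$, then $e(s_j)<q+2r=tq$, and one of the choices brings $e(s_j)$ into $[0,q)$. This gives ratio $q+2r-1$ in time $O^*(t^{n/r})$. Taking $r=1$ and $t=3$ or $t=5$ recovers two further bounds of~\cite{ckpw}: ratio $2$ in time $O^*(3^n)$, and ratio $3/2$ in time $O^*(5^n)$.

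\section{Set Cover}
\label{sec:setcover}

An instance consists of a family $\mathcal{S}$ of sets with nonnegative weights $w$, whose union $U$ has $n\ge1$ elements. We seek a lightest subfamily covering $U$. The proof below combines the usual greedy estimate~\cite{chvatal} with the crossing sets of~\cite{ckpw}.

\begin{theorem}[\cite{ckpw}]
Let $r>1$ be rational. In polynomial time, an instance of {\sc Set Cover} can be turned into a list of instances with at most $n/r$ elements each, so that for every $\alpha\ge1$, $\alpha$-approximate solutions of these can be merged in polynomial time into an $(\alpha+\ln r)$-approximate solution of the input.
\end{theorem}

\begin{proof}
Let $X_0=U$. At stage $i=0,1,\ldots$, call $T\in\mathcal{S}$ \emph{crossing} if $|X_i\setminus T|\le n/r$. Among the non-crossing sets that meet $X_i$, choose $S_i$ minimizing $w(S_i)/|S_i\cap X_i|$, and put $X_{i+1}=X_i\setminus S_i$. Stop if there is no such set. There are at most $n$ stages, and $|X_i|>n/r$ in each of them.

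For every stage $i$ and every $T$ crossing at that stage, create the instance obtained by restricting all sets to $X_i\setminus T$. Its solution, together with $T$ and $S_0,\ldots,S_{i-1}$, covers $U$. Return the lightest of these covers.

Let $\OPT$ be an optimal cover, and let $i$ be the first stage at which some $T\in\OPT$ is crossing. Such a stage exists, because at the last stage every set meeting the uncovered elements is crossing. For $j<i$, the sets of $\OPT$ are non-crossing and cover $X_j$. By averaging, $w(S_j)/|S_j\cap X_j|\le w(\OPT)/|X_j|$. Using $1-y\le\ln(1/y)$, we obtain
\[
\sum_{j<i}w(S_j)\le w(\OPT)\sum_{j<i}\Bigl(1-\frac{|X_{j+1}|}{|X_j|}\Bigr)
\le w(\OPT)\ln\frac{|X_0|}{|X_i|}\le w(\OPT)\ln r.
\]
Finally, $\OPT\setminus\{T\}$ covers $X_i\setminus T$. Hence $T$ and the solution of this instance together weigh at most $w(T)+\alpha\,(w(\OPT)-w(T))\le\alpha\,w(\OPT)$.
\end{proof}

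With $\alpha=1$, an exact $O^*(c^n)$-time algorithm thus yields a $(1+\ln r)$-approximation in time $O^*(c^{n/r})$.

\end{document}
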